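\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathsf Q}
\newcommand{\M}{\mathbf M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}}

\begin{document}

\title[An elementary proof of the stability of traveling Maxwellians]{Stability and scattering of traveling Maxwellians for the non-cutoff Boltzmann equation: an elementary proof in the weak collision regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

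\begin{abstract}
For the non-cutoff Boltzmann equation in $\R^3_x$ with $-2<\gamma<0$, He and Li proved that: (i) a traveling Maxwellian is Lyapunov stable, and nearby solutions scatter in $L^1_{x,v}$ at an explicit rate; (ii) for mild angular singularities, small nonzero Gevrey perturbations stay at a positive distance from it. We give a short, self-contained proof of both statements, in the same norms and under slightly weaker assumptions. The key step is to split the collision operator, at an angle depending on the relative velocity, into a part that loses no weight and a part that loses no derivative. The estimates then follow from Taylor's formula and Schur's test, without fractional Sobolev norms or dissipation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns solutions $F(t,x,v)\ge0$, $x,v\in\R^3$, of the Boltzmann equation
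\begin{equation}\label{BE}
\pa_tF+v\cdot\nabla_xF=\Q(F,F)
\end{equation}
that start near a Maxwellian of finite mass. Its purpose is to give a simpler proof of the two main theorems of He and Li \cite{HL}.

\subsection{Assumptions on the collision operator}
For functions of $v$,
\[
\Q(g,h)(v)=\int_{\R^3\times\mathbb S^2}\big[g(v_*')h(v')-g(v_*)h(v)\big]|v-v_*|^\gamma b(\cos\theta)\,d\sigma dv_*,
\]
where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=v+v_*-v',\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
We assume throughout:
\begin{itemize}
\item[$\mathbf{(A1)}$] $0\le b(\cos\theta)\sin\theta\le\mathcal K\theta^{-1-2s}$ for some $s\in(0,1)$ and $\mathcal K>0$;
\item[$\mathbf{(A2)}$] $-2<\gamma<0$, the \emph{weak collision regime} of \cite{HL};
\item[$\mathbf{(A3)}$] $b(\cos\theta)=0$ for $\theta>\pi/2$, as can be arranged by symmetrization.
\end{itemize}
For $0<\eta<1$, let $\Q^\eta$ be the operator with angular kernel $b\,1_{\tan(\theta/2)>\eta}$. The operator $\Q=\Q^0$ is understood as the limit of $\Q^\eta$ as $\eta\to0$.

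\subsection{Traveling Maxwellians, relative entropy and the scaled equation}
A \emph{traveling Maxwellian} is a local Maxwellian that solves the free transport equation. Those of finite mass are Gaussians in $(x-tv,v)$; see \cite{LM,BGGL}. As in \cite{HL}, we state the results for
\[
\mathcal M(t,x,v)=\M(x-tv,v),\qquad \M(z)=(2\pi)^{-3}e^{-|z|^2/2},\qquad z=(x,v)\in\R^6.
\]
The relative entropy is $\mathcal H[F|\mathcal M]=\int(F\ln\frac F{\mathcal M}-F+\mathcal M)\,dxdv$.

Write $\lr\cdot=(1+|\cdot|^2)^{1/2}$. By the homogeneity and Galilean invariance of $\Q$, the substitution
\begin{equation}\label{GF}
G(t,x,v)=F\Big(t,\lr tx,\frac{tx+v}{\lr t}\Big)
\end{equation}
sends $\mathcal M$ to $\M$ and turns \eqref{BE} into the \emph{Strichartz-scaled Boltzmann equation} of \cite{HL},
\begin{equation}\label{SBE}
\pa_tG+\lr t^{-2}\mathsf TG=\lr t^{-3-\gamma}\Q(G,G),\qquad \mathsf T=v\cdot\nabla_x-x\cdot\nabla_v .
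\end{equation}

\subsection{Problem, difficulty and strategy}

\subsubsection{The problem and earlier work}
There are two questions.

\smallskip
(Q1). Do solutions that start near $\mathcal M$ stay near it and scatter?

(Q2). Does their relative entropy tend to zero?
\smallskip

\noindent$\bullet$ With angular cutoff, global solutions near vacuum go back to Illner and Shinbrot \cite{IS84}. Bardos, Gamba, Golse and Levermore \cite{BGGL} developed a scattering theory near traveling Maxwellians of small mass.

\noindent$\bullet$ For long-range interactions with moderately soft potentials, Luk \cite{Luk} and Chaturvedi \cite{Ch} proved the stability of vacuum for the Landau and Boltzmann equations, respectively. For the non-cutoff equation, He and Li \cite{HL} answered (Q1) positively, and (Q2) negatively for Gevrey data. Chaturvedi and Luk \cite{CL} recently showed that the linearized dynamics is different for the Landau equation with Coulomb potential.

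\noindent$\bullet$ The energy estimates closest to ours are those of the local theory with polynomial decay, due to Henderson, Snelson and Tarfulea \cite{HST} and to Henderson and Wang \cite{HW}. They combine weighted $H^5$ bounds with $L^\infty$ moments of sufficiently large order, and use fractional Sobolev estimates for $\Q$.

\subsubsection{Difficulty and strategy}
The operator $\Q(g,\cdot)$ loses $2s$ derivatives and, when $\gamma+2s>0$, a power of $\lr v$ as well. In \cite{HL} these losses are handled by the sharp bounds of \cite{He}, a dissipation functional, two weighted commutator lemmas, and a separate argument for $s\ge1/2$. We proceed as follows.

\step{Step 1: A finite time interval.} Let $f(t,x,v)=F(t,x+tv,v)$ be the \emph{profile} of $F$. Introduce the rotations
\[
R_t(x,v)=\lr t^{-1}(x-tv,\,tx+v),\qquad R_\infty(x,v)=(-v,x),
\]
and the vector fields $\mathsf D=\lr t^{-1}(\nabla_x-t\nabla_v,\ t\nabla_x+\nabla_v)$. The chain rule gives
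\begin{equation}\label{Gf}
G=f\circ R_t,\qquad(\pa_t+\lr t^{-2}\mathsf T)G=(\pa_tf)\circ R_t,\qquad\mathsf D^\alpha G=(\pa_z^\alpha f)\circ R_t .
\end{equation}
Use $\tau=\int_0^t\lr{t'}^{-3-\gamma}dt'$ as the time variable. By $\mathbf{(A2)}$, $t=\infty$ corresponds to a finite time $\tau=T_\gamma$. Equations \eqref{BE} and \eqref{SBE} both become the case $\eta=0$ of
\begin{equation}\label{PE}
\pa_\tau f=\Q^\eta_\tau(f,f),\qquad \Q^\eta_\tau(g,h):=\Q^\eta(g\circ R_t,h\circ R_t)\circ R_t^{-1}.
\end{equation}
We solve \eqref{PE} on the closed interval $[0,T_\gamma]$, so the scattering state is simply $f(T_\gamma)$.

\step{Step 2: Separating the two losses.} We write $\Q(g,\cdot)$ as a jump operator and split it at an angle that depends on the relative velocity. The small jumps cost two derivatives and no weight. The large jumps cost no derivative and the weight $\lr v^\mu$, where
\begin{equation}\label{mu}
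\mu=\frac{\max\{\gamma+2s,0\}}{1-s}.
\end{equation}
The energy norm of \cite{HL} can absorb each loss separately. Moving the splitting angle also gives the Gevrey estimate.

\step{Step 3: Weights without dissipation.} A pointwise inequality for a truncated ratio of weights gives the top-order estimate directly (Lemmas \ref{weight} and \ref{I1}). It replaces the commutator and dissipation estimates.

\subsection{Notations and main results}

\subsubsection{Notations}
\mbox{}

\noindent$\bullet$ Constants in $\lesssim$ depend only on $\gamma,s,\mathcal K$, the weight exponents and the Gevrey index $\delta$. They never depend on time, on $\eta$, or on the parameters $\rho$ and $r$ below.

\noindent$\bullet$ For $u\in\R^3$ we write $z+u=(x,v+u)$. The $L^p(\R^3_v)$ norm at fixed $x$ is $|\cdot|_p$, and $*$ is convolution in $v$ unless stated otherwise. The symbols $\pa^\alpha$ and $\nabla$ refer to $z\in\R^6$. We set
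\[
\lr{g,h}_k=\int_{\R^6}\lr z^{2k}gh\,dz,\qquad \|h\|_{j,k}^2=\sum_{|\alpha|\le j}\lr{\pa^\alpha h,\pa^\alpha h}_k,
\]
and call the corresponding space $H^j_k$.

\noindent$\bullet$ A real number $k$ is \emph{admissible} if $k>\frac32+\max\{2,\mu\}$. For admissible $k$ and $i\in\{0,2\}$, the Cauchy--Schwarz and Sobolev inequalities give
\begin{equation}\label{Sob}
\begin{gathered}
|\lr v^{\max\{2,\mu\}}g|_1\lesssim|\lr z^kg|_2,\qquad |g|_\infty\lesssim|g|_{H^2_v},\qquad \|g\|_{L^1}\lesssim\|g\|_{0,k},\\
\sup_x|\lr z^kg|_2\lesssim\|g\|_{2,k},\qquad\|g\|_{L^\infty}\lesssim\|g\|_{4,0},\qquad \big\||g|_2|h|_2\big\|_{L^2_x}\lesssim\|g\|_{i,0}\|h\|_{2-i,0}.
\end{gathered}
\end{equation}

\noindent$\bullet$ Let $\Y_k=H^4_k\cap H^2_{k+\mu}$. A \emph{solution} is a function whose profile is, for some admissible $k$, locally bounded in time with values in $\Y_k$ and satisfies the time-integrated form of \eqref{PE} in $H^0_k$. Uniqueness refers to this class, which contains the classes used in \cite{HL}.

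\noindent$\bullet$ The norms in the theorems are those of \cite{HL}. For admissible $m$,
\[
\tn{h(t)}_6^2=\sum_{n=1}^6\sum_{|\alpha|\le6-n}\|\lr z^{mn}\mathsf D^\alpha h(t)\|_{L^2}^2 .
\]
For $\delta>0$,
\[
\|h(t)\|_{AN}^2=\sum_{\alpha\in\N^6}\frac{q^{2(|\alpha|+1)}}{(|\alpha|!)^{2+2\delta}}\|\lr z^4\mathsf D^\alpha h(t)\|_{L^2}^2,\qquad q=1-\frac{\tau}{4T_\gamma}.
\]
The norm $\|h(t)\|_{MA}$ is defined in the same way with $p=\frac14+\frac\tau{4T_\gamma}$ in place of $q$.

\subsubsection{Main results}

\begin{theorem}[Scaled equation]\label{T1}
Consider \eqref{SBE} with data $G_0\ge0$.

\underline{(i) Global well-posedness and scattering.} Let $m$ be admissible. If $\tn{G_0-\M}_6^2\le\varepsilon_0$ with $\varepsilon_0$ sufficiently small, there is a unique global solution $G$. It is nonnegative, belongs to $C([0,\infty);L^1_{x,v})$, and satisfies
\begin{equation}\label{stab}
\sup_{t\ge0}\tn{G(t)-\M}_6^2\lesssim\varepsilon_0 .
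\end{equation}
There is a function $G_\infty(x,v)$ such that
\begin{equation}\label{scat}
\|G(t)-G_\infty\|_{L^1_{x,v}}\lesssim\max\{\lr t^{-1},\lr t^{-2-\gamma}\}.
\end{equation}

\underline{(ii) Propagation of regularity.} Let $\gamma+2s\le0$, $\delta>0$ and $2s(1+\delta)<1$. Suppose that
\[
0<\varepsilon_2:=\|G_0-\M\|_{MA}^2\le\|G_0-\M\|_{AN}^2\le\varepsilon_1
\]
with $\varepsilon_1$ sufficiently small. Then there is a unique global solution $G$. It is nonnegative, and for all $t\ge0$
\begin{equation}\label{gev}
\varepsilon_2\lesssim\|G(t)-\M\|_{MA}^2\le\|G(t)-\M\|_{AN}^2\lesssim\varepsilon_1 .
\end{equation}
Moreover, $G(t)$ converges in $L^1_{x,v}$ to a limit $G_\infty\ne\M$.
\end{theorem}

\begin{theorem}[Boltzmann equation]\label{T2}
Consider \eqref{BE} with data $F_0\ge0$.

\underline{(i) Lyapunov stability and scattering.} If $G_0=F_0$ satisfies the hypotheses of Theorem \ref{T1}(i), there is a unique global solution $F$. It is nonnegative, and for all $t\ge0$
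\begin{gather*}
\sum_{n=1}^6\sum_{|\alpha|+|\beta|\le6-n}\big\|\lr{(x-tv,v)}^{mn}\pa_x^\alpha(t\pa_x+\pa_v)^\beta(F-\mathcal M)(t)\big\|_{L^2}^2\lesssim\varepsilon_0,\\
\int_{\R^6}\Big|F(t,x,v)-G_\infty\Big(\frac x{\lr t},\lr tv-\frac{tx}{\lr t}\Big)\Big|\,dxdv\lesssim\max\{\lr t^{-1},\lr t^{-2-\gamma}\}.
\end{gather*}

\underline{(ii) Failure of asymptotic stability.} If $G_0=F_0$ satisfies the hypotheses of Theorem \ref{T1}(ii), there is $c=c(F_0)>0$ such that, for all $t\ge0$,
\[
\|(F-\mathcal M)(t)\|_{L^1_{x,v}}\ge c,\qquad\mathcal H[F|\mathcal M](t)\ge c^2 .
\]
\end{theorem}

\subsubsection{Comments on the theorems}
\mbox{}

\underline{(1).} {\it The hypotheses.} Theorems \ref{T1} and \ref{T2} contain Theorems 1.1 and 1.2 of \cite{HL}. The conditions there include $m\ge4$ and $(1-s)m\ge2$. These make $m$ admissible, because $\frac2{1-s}>2+\mu$. In part (ii), \cite{HL} assumes $s<\frac13$ and $\delta\le\frac{1-3s}{2s}$, which gives $2s(1+\delta)\le1-s$. We do not need the lower bound on $b$, or the condition $(1-2s)m\ge1$ imposed there for $s<\frac12$.

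\underline{(2).} {\it Other Maxwellians.} The analysis of \eqref{PE} uses only that $\M$ is a Gaussian with $\Q^\eta_\tau(\M,\M)=0$. It therefore applies to the profile of any traveling Maxwellian of finite mass.

\underline{(3).} {\it Sources of the method.} The scaled equation, the norms, and the idea of pairing a decreasing radius $q$ with an increasing radius $p$ are due to He and Li. Profiles are standard in this subject \cite{IS84,BGGL,Luk}, and the compactification of time is analogous to the lens transform \cite{Tao}. Formula \eqref{rep} is the Carleman representation in the form of Silvestre \cite{Sil}, which rests on the cancellation lemma of \cite{ADVW}. Splitting into small and large jumps is a standard device; see \cite{IS20,HL}. Symmetrizing the term with one derivative on the coefficient is done in \cite{HST,Ch,HL}, and interpolating between the highest derivative and the highest moment in \cite{HST}. Treating $\Q$ as an operator of order less than one in a Gevrey class goes back to Ukai \cite{Uk}. The simplification here comes from the threshold \eqref{split} and the use of Lemma \ref{weight}. No estimate from these papers is assumed; the elementary tools we need are proved in the Appendix.

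\section{Proof of Theorem \ref{T1}: global well-posedness and scattering}

\subsection{Reformulation of the equation}
Let $u\in\R^3$ and $\lambda\in(0,1]$. Let $e$ range over the unit circle of $u^\perp$, with uniform probability measure $de$, and put $w=\lambda|u|e$. By Lemma \ref{Carleman},
\begin{equation}\label{rep}
\Q^\eta(g,h)(z)=\int g(z-u)\big[h(z+w)-h(z)\big]\,d\nu+c_\eta\,(|\cdot|^\gamma*g)(z)\,h(z),
\end{equation}
where
\[
d\nu=1_{\lambda>\eta}\,|u|^\gamma\,\mathfrak b(\lambda)\,du\,de\,d\lambda,\qquad 0\le\mathfrak b(\lambda)\lesssim\lambda^{-1-2s},\qquad0\le c_\eta\le c_0<\infty .
\]
For $\rho\in(0,1]$, let $\nu_S$ be the restriction of $\nu$ to the set
\begin{equation}\label{split}
\lambda\le\rho\,\lr u^{-1-\mu/2},
\end{equation}
and let $\nu_L=\nu-\nu_S$. Both measures are invariant under $w\mapsto-w$, and $|w|\le1$ on the support of $\nu_S$. Write $\Q^\eta=\Q_S+\Q_L$, where
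\[
\Q_S(g,h)(z)=\frac12\int g(z-u)\big[h(z+w)+h(z-w)-2h(z)\big]\,d\nu_S
\]
is the contribution of $\nu_S$. Thus $\Q_L$ consists of the integral against $\nu_L$ and the last term of \eqref{rep}.

Rotations preserve the norms $\|\cdot\|_{j,k}$ up to uniform constants, and send unit directional derivatives to unit directional derivatives. Hence \emph{the estimates in these norms proved below for $\Q^\eta$ also hold for $\Q^\eta_\tau$, uniformly in $\tau\in[0,T_\gamma]$}. Since $\Q^\eta_\tau$ commutes with translations of $\R^6$, it obeys the Leibniz rule.

Let $g=f-\M$. As $\Q^\eta_\tau(\M,\M)=0$, equation \eqref{PE} reads
\begin{equation}\label{eqg}
\pa_\tau g=\Q^\eta_\tau(f,g)+\Q^\eta_\tau(g,\M).
\end{equation}
Define the space $\X$ by $\|g\|_\X^2=\sum_{n=1}^6\|g\|_{6-n,mn}^2$. By \eqref{Gf}, $\tn{G-\M}_6=\|g\|_\X$. By Lemma \ref{interp}, only the two extreme terms need to be controlled:
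\begin{equation}\label{energy}
\|g\|_\X^2\sim\mathcal E(g):=\|g\|_{0,6m}^2+\sum_{|\alpha|=5}\|\pa^\alpha g\|_{0,m}^2 .
\end{equation}
For $\eta>0$ and a $C^1$ solution of \eqref{eqg} in $\X$, we have $\frac12\frac d{d\tau}\mathcal E(g)=I_1+I_2+I_3+I_4$, with
\begin{align*}
I_1&=\lr{\Q^\eta_\tau(f,g),g}_{6m}+\sum_{|\alpha|=5}\lr{\Q^\eta_\tau(f,\pa^\alpha g),\pa^\alpha g}_m,\\
I_2&=\sum_{|\alpha|=5}\ \sum_{\beta\le\alpha,\,|\beta|=1}\binom\alpha\beta\lr{\Q^\eta_\tau(\pa^\beta f,\pa^{\alpha-\beta}g),\pa^\alpha g}_m,\\
I_3&=\sum_{|\alpha|=5}\ \sum_{\beta\le\alpha,\,|\beta|\ge2}\binom\alpha\beta\lr{\Q^\eta_\tau(\pa^\beta f,\pa^{\alpha-\beta}g),\pa^\alpha g}_m,\\
I_4&=\lr{\Q^\eta_\tau(g,\M),g}_{6m}+\sum_{|\alpha|=5}\lr{\pa^\alpha\Q^\eta_\tau(g,\M),\pa^\alpha g}_m .
\end{align*}

\subsection{Upper bounds for the collision operator}
In Subsections 2.2--2.4, $k$ and $l$ are admissible, $i\in\{0,2\}$, and $W=\lr z^k$. We also put
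\[
\kappa_a(y)=\max\{|y|^\gamma,|y|^a\}\quad(a\ge0),\qquad \Theta(g,h)=\|g\|_{4,l}\|h\|_{0,k}+\|g\|_{i,k}\|h\|_{2-i,l}.
\]
The first lemma explains the choice of \eqref{mu} and \eqref{split}.

\begin{lemma}\label{moments}
For $|\xi|\le1$ and every measurable $\psi\ge0$ on $\R^3$,
\[
\int\psi(u+\xi w)|w|^2d\nu_S\lesssim\rho^{2-2s}\int\psi\,dy,\qquad\int\psi(u+\xi w)\,d\nu_L\lesssim\rho^{-2s}\int\psi\kappa_\mu\,dy .
\]
If $\eta>0$, then also $\int\psi(u+\xi w)\,d\nu\lesssim\eta^{-2s}\int\psi\kappa_0\,dy$.
\end{lemma}

\begin{proof}
The vector $y=u+\xi w$ satisfies $|u|\le|y|\le2|u|$. Change variables from $u$ to $y$ at fixed $\lambda$ by Lemma \ref{change}, and then integrate in $\lambda$. The first two integrals are bounded by a constant times $\int\psi K\,dy$, where respectively
\begin{align*}
K(y)&=|y|^{\gamma+2}\int_0^{C\rho\lr y^{-1-\mu/2}}\lambda^{1-2s}d\lambda\lesssim\rho^{2-2s}\lr y^{\gamma+2s-(1-s)\mu},\\
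K(y)&=|y|^\gamma\int_{\rho\lr y^{-1-\mu/2}}^\infty\lambda^{-1-2s}d\lambda\lesssim\rho^{-2s}|y|^\gamma\lr y^{2s+s\mu}.
\end{align*}
Both claims follow from $\gamma+2s\le(1-s)\mu$. For the third, $K(y)=|y|^\gamma\int_\eta^1\lambda^{-1-2s}d\lambda$.
\end{proof}

\begin{lemma}\label{weight}
Let $\omega(z,w)=\min\{4^k,W(z)/W(z+w)\}$. Then
\begin{gather}
W(z)\le\omega(z,w)W(z+w)+(2\lambda)^k1_{|u|>1}W(z-u),\label{w1}\\
\omega(z,w)^2+\omega(z,-w)^2-2\lesssim|w|^2\lr z^{-2}.\label{w2}
\end{gather}
The term $E(g,h)(z)=\int(2\lambda)^k1_{|u|>1}|(Wg)(z-u)h(z+w)|\,d\nu$ arising from \eqref{w1} satisfies
\begin{equation}\label{w3}
|E(g,h)|_2\lesssim|Wg|_2|h|_1 .
\end{equation}
\end{lemma}

\begin{proof}
If $\lr z\le4\lr{z+w}$, the first term on the right of \eqref{w1} equals $W(z)$. Suppose instead that $\lr z>4\lr{z+w}$. Then $|u|\ge|w|\ge\lr z-\lr{z+w}>3$. Since
\[
|w|\le\lambda|u+w|\le\lr{z+w}+\lambda\lr{z-u},
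\]
we have $\lr z\le2\lr{z+w}+\lambda\lr{z-u}$, and so $\lr z\le2\lambda\lr{z-u}$. This proves \eqref{w1}.

For $|w|\le\lr z/2$, inequality \eqref{w2} follows from Taylor's formula for $W^{-2}$. For larger $|w|$ it follows from $\omega\le4^k$.

Finally, $|u|^\gamma\le1$ in the integral defining $E$. Minkowski's inequality and Lemma \ref{Schur}(iii) give \eqref{w3} with constant $C\int_0^1\lambda^{k-\frac32}\lambda^{-1-2s}d\lambda$. This is finite because $k>\frac72$.
\end{proof}

\begin{proposition}\label{upper}
For $0\le\eta<1$ and $0<\rho\le1$,
\begin{align}
\|\Q^\eta(g,h)\|_{0,k}&\lesssim\|g\|_{i,k}\big(\|h\|_{4-i,k}+\|h\|_{2-i,k+\mu}\big),\label{U}\\
\|\Q_S(g,h)\|_{0,k}&\lesssim\rho^{2-2s}\|g\|_{4,k}\|h\|_{2,k},\label{US}\\
\|\Q_L(g,h)\|_{0,k}&\lesssim\rho^{-2s}\|g\|_{4,k}\|h\|_{0,k+\mu},\label{UL}\\
\|\Q^\eta(g,h)\|_{0,k}&\lesssim\eta^{-2s}\Theta(g,h)\qquad\text{if }\eta>0.\label{UC}
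\end{align}
If the right side of \eqref{U} is finite, then $\Q^\eta(g,h)\to\Q(g,h)$ in $H^0_k$ as $\eta\to0$.
\end{proposition}

\begin{proof}
Fix $x$. On the support of $\nu_S$ we have $W(z)\sim W(z+\xi w)$ for $|\xi|\le1$. Taylor's formula therefore gives
\[
|W\Q_S(g,h)|(z)\lesssim\int_{-1}^1\int|g(z-u)|\,|W\nabla_v^2h|(z+\xi w)\,|w|^2d\nu_S\,d\xi .
\]
By Lemmas \ref{moments} and \ref{Schur}(i),
\begin{equation}\label{pS}
|W\Q_S(g,h)|_2\lesssim\rho^{2-2s}|g|_1|W\nabla_v^2h|_2 .
\end{equation}
For $\Q_L$, apply \eqref{w1} to the term containing $h(z+w)$:
\begin{align*}
|W\Q_L(g,h)|(z)\lesssim{}&\sum_{\xi\in\{0,1\}}\int|g(z-u)|\,|Wh|(z+\xi w)\,d\nu_L\\
&+(|\cdot|^\gamma*|g|)(z)\,|Wh|(z)+E(g,h)(z).
\end{align*}
Lemma \ref{Schur}(ii) applies to the integrals by Lemma \ref{moments}. It applies to the convolution term with $\pi=|u|^\gamma du\otimes\delta_{w=0}$. With $N_a$ as defined there, and using \eqref{w3}, we get
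\begin{equation}\label{pL}
|W\Q_L(g,h)|_2\lesssim\rho^{-2s}N_\mu(g,Wh)+|Wg|_2|h|_1 .
\end{equation}
For $\eta>0$, the same argument with $\nu$ in place of $\nu_L$ yields
\begin{equation}\label{pC}
|W\Q^\eta(g,h)|_2\lesssim\eta^{-2s}N_0(g,Wh)+|Wg|_2|h|_1 .
\end{equation}

Take $\rho=1$ and the entry $|g|_2|Wh|_\infty$ of the minimum in $N_\mu$. Then \eqref{pS}, \eqref{pL} and \eqref{Sob} give
\[
|W\Q^\eta(g,h)|_2\lesssim|Wg|_2\big(|Wh|_{H^2_v}+|\lr z^\mu Wh|_2\big).
\]
Taking the $L^2_x$ norm and using \eqref{Sob} proves \eqref{U}. With the other entry, $|g|_\infty|Wh|_2$, the bounds \eqref{pS}, \eqref{pL} and \eqref{pC} give \eqref{US}, \eqref{UL} and \eqref{UC}, respectively.

We have estimated the integrals of the absolute values of all integrands, including for $\eta=0$. The last assertion thus follows by dominated convergence.
\end{proof}

\subsection{Estimate of $I_1$}

\begin{lemma}\label{I1}
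If $g\ge0$ and $\eta>0$, then
\[
\lr{\Q^\eta(g,h),h}_k\lesssim\Theta(g,h)\|h\|_{0,k}.
\]
The same holds for $\eta=0$ if $h\in\Y_k$.
\end{lemma}

\begin{proof}
By Proposition \ref{upper} it suffices to treat $\eta>0$, in which case all the integrals below converge. Fix $x$ and let $H=Wh$. By \eqref{w1} and $2\omega|H(z)H(z+w)|\le H(z+w)^2+\omega^2H(z)^2$,
\begin{align*}
W(z)^2h(z)\big[h(z+w)-h(z)\big]\le{}&\tfrac12\big[H(z+w)^2-H(z)^2\big]+\tfrac12(\omega^2-1)H(z)^2\\
&+(2\lambda)^k1_{|u|>1}W(z-u)|h(z+w)H(z)| .
\end{align*}
Multiply by $g(z-u)\ge0$ and integrate against $dv\,d\nu$.

After a translation in $v$, the first term gives $\frac12\int H(z)^2[g(z-u-w)-g(z-u)]\,d\nu\,dv$. This is nonpositive, since by Lemma \ref{change}
\[
\int g(z-u-w)|u|^\gamma du\,de=(1+\lambda^2)^{-\frac{3+\gamma}2}\int g(z-u)|u|^\gamma du .
\]
Symmetrize the second term under $w\mapsto-w$. By \eqref{w2} and $|u|^{\gamma+2}\lesssim\lr z^2\lr{v-u}^2$, it is at most
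\[
C\int g(z-u)|u|^{\gamma+2}\lr z^{-2}H(z)^2\,du\,dv\lesssim|\lr v^2g|_1|H|_2^2 .
\]
The third term is at most $C|Wg|_2|h|_1|H|_2$ by \eqref{w3}. The last term of \eqref{rep} contributes at most $C(|g|_1+|g|_\infty)|H|_2^2$. Integrating in $x$ and using \eqref{Sob} completes the proof.
\end{proof}

Apply the lemma with $(k,l,i)=(6m,m,0)$ to the first term of $I_1$, and with $(k,l,i)=(m,m,2)$ to the others. For $f\ge0$ we obtain
\begin{equation}\label{eI1}
I_1\lesssim\|f\|_\X\|g\|_\X^2 .
\end{equation}

\subsection{Estimate of $I_2$}

\begin{lemma}\label{I2}
Let $\eta>0$, and let $\pa$ be the derivative along a unit vector of $\R^6$. Then
\[
|\lr{\Q^\eta(g,h),\pa h}_k|\lesssim\|g\|_{4,k}\big(\|h\|_{1,k}+\|h\|_{0,k+\mu}\big)\|h\|_{1,k}.
\]
\end{lemma}

\begin{proof}
By \eqref{UC} and density, we may assume $g,h\in C_c^\infty$. Take $\rho=1$. The part $\Q_L$ is covered by \eqref{UL}.

For $\Q_S$, fix $(u,w)$ and write $A(z)=W(z)^2g(z-u)$ and $\Delta_wh=h(\cdot+w)-h$. A translation followed by an integration by parts gives
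\begin{align*}
\int A\,\pa h\,\big[h(z+w)+h(z-w)-2h(z)\big]\,dz&=-\int\Delta_w(A\,\pa h)\,\Delta_wh\,dz\\
&=\frac12\int(\pa A)(z+w)\,(\Delta_wh)^2dz-\int\Delta_wA\;\pa h\;\Delta_wh\,dz .
\end{align*}
Put $g_1=|g|+|\nabla g|$ and $H=W|\nabla h|$. Write each difference as the integral of a derivative, and recall that $|w|\le1$ and $|\nabla W|\lesssim W$. Both terms are then bounded by a constant times averages, over $\xi_1,\xi_2,\xi_3\in[0,1]$, of
\[
|w|^2\int g_1(z-u+\xi_1w)\,H(z+\xi_2w)\,H(z+\xi_3w)\,dz ,
\]
where the averaging measures do not depend on $(u,w)$. Bound the product of the two values of $H$ by the sum of their squares, and translate $z$. By Lemma \ref{moments},
\[
|\lr{\Q_S(g,h),\pa h}_k|\lesssim\sup_{|\xi|\le1}\int H(z)^2\int g_1(z-u-\xi w)|w|^2d\nu_S\,dz\lesssim\|H\|_{L^2}^2\sup_x|g_1|_1 .
\]
By \eqref{Sob}, $\sup_x|g_1|_1\lesssim\|g\|_{3,k}$, which ends the proof.
\end{proof}

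Apply the lemma with $k=m$ to the pair $(\pa^\beta f,\pa^{\alpha-\beta}g)$, with $\pa=\pa^\beta$. Since $\mu<m$,
\begin{equation}\label{eI2}
|I_2|\lesssim\|f\|_{5,m}\big(\|g\|_{5,m}+\|g\|_{4,2m}\big)\|g\|_{5,m}\lesssim\|f\|_\X\|g\|_\X^2 .
\end{equation}

\subsection{Estimate of $I_3$ and $I_4$}
Let $|\alpha|=5$ and $j=|\beta|\ge2$. Use \eqref{U} with $i=2$ if $j\in\{2,3\}$, and with $i=0$ if $j\in\{4,5\}$. In either case $j+i\in\{4,5\}$, so
\begin{equation}\label{high}
\|\Q^\eta_\tau(\pa^\beta f,\pa^{\alpha-\beta}g)\|_{0,m}\lesssim\|f\|_{j+i,m}\big(\|g\|_{9-j-i,m}+\|g\|_{7-j-i,2m}\big)\lesssim\|f\|_\X\|g\|_\X .
\end{equation}
For $I_4$, use the Leibniz rule and \eqref{U} with $i=0$; all the extra derivatives and weights fall on $\M$. Hence
\begin{equation}\label{eI34}
|I_3|+|I_4|\lesssim(1+\|f\|_\X)\|g\|_\X^2 .
\end{equation}

\subsection{Proof of Theorem \ref{T1}(i)}
The next two lemmas serve both parts of the theorem.

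\begin{lemma}\label{ode}
Let $\eta>0$, and let $\Z$ be a Banach space of functions such that
\[
\|h\|_{4,2}\le C_0\|h\|_\Z,\qquad\|\Q^\eta_\tau(g,h)\|_\Z\le C_0\|g\|_\Z\|h\|_\Z .
\]
Assume that $\tau\mapsto\Q^\eta_\tau(g,h)\in\Z$ is continuous for $g,h\in\Z$. If $f(\tau_0)\ge0$ and $\|f(\tau_0)\|_\Z\le C_0$, then \eqref{PE} has a nonnegative $C^1$ solution in $\Z$ on $[\tau_0,\tau_0+\tau_*]\cap[0,T_\gamma]$, where $\tau_*>0$ depends only on $\eta$ and $C_0$.
\end{lemma}

\begin{proof}
By \eqref{rep} and \eqref{Sob}, $\Q^\eta_\tau(f,f)\ge-C\eta^{-2s}\|f\|_{4,2}f$ when $f\ge0$. So there is $L=L(\eta,C_0)$ such that $\Q^\eta_\tau(f,f)+Lf\ge0$ on the closed set $\mathcal B=\{f\ge0:\|f\|_\Z\le2C_0\}$. For small $\tau_*$, the map
\[
f\longmapsto e^{-L(\tau-\tau_0)}f(\tau_0)+\int_{\tau_0}^\tau e^{-L(\tau-\tau')}\big[\Q^\eta_{\tau'}(f,f)+Lf\big](\tau')\,d\tau'
\]
sends continuous $\mathcal B$-valued functions to continuous $\mathcal B$-valued functions and is a contraction. Its fixed point is the required solution.
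\end{proof}

\begin{lemma}\label{limit}
Let $k$ be admissible. Let $f^\eta\ge0$, $0<\eta<1$, solve \eqref{PE} on $[0,T_\gamma]$ with the same data, and take values in a fixed compact subset of $\Y_k$. Then, along a sequence $\eta\to0$, $f^\eta$ converges in $C([0,T_\gamma];\Y_k)$ to a solution $f\ge0$ of \eqref{PE} with $\eta=0$. It is the only solution with these data, and
\begin{equation}\label{lip}
\|f(\tau)-f(\tau')\|_{L^1}\lesssim|\tau-\tau'|\sup_{[0,T_\gamma]}\|f\|_{\Y_k}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{U} with $i=0$,
\begin{equation}\label{UY}
\|\Q^\eta_\tau(g,h)\|_{0,k}\lesssim\|g\|_{0,k}\|h\|_{\Y_k}.
\end{equation}
The $f^\eta$ are therefore uniformly Lipschitz in $H^0_k$. On a compact subset of $\Y_k$ the topologies of $\Y_k$ and $H^0_k$ agree, so the Arzel\`a--Ascoli theorem gives the convergent sequence. By \eqref{UY} and the last assertion of Proposition \ref{upper}, $\Q^\eta_\tau(f^\eta,f^\eta)\to\Q^0_\tau(f,f)$ boundedly in $H^0_k$. Thus $f$ is a solution, and \eqref{lip} follows from \eqref{UY} and \eqref{Sob}.

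Let $\tilde f$ be another solution with the same data. After decreasing $k$ within the admissible range, we may assume that both are locally bounded in $\Y_k$. The difference $h=\tilde f-f$ satisfies $\pa_\tau h=\Q^0_\tau(f,h)+\Q^0_\tau(h,\tilde f)$. Lemma \ref{I1} with $l=k$ and $i=2$, together with \eqref{UY}, gives
\[
\frac d{d\tau}\|h\|_{0,k}^2\lesssim\big(\|f\|_{\Y_k}+\|\tilde f\|_{\Y_k}\big)\|h\|_{0,k}^2 .
\]
Hence $h=0$ by Gronwall's inequality.
\end{proof}

Since rotations act continuously on $L^1$, \eqref{Gf} and \eqref{lip} show that, in the situation of Lemma \ref{limit},
\begin{equation}\label{Ginf}
G\in C([0,\infty);L^1),\qquad G(t)\to G_\infty:=f(T_\gamma)\circ R_\infty\quad\text{in }L^1\text{ as }t\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
\mbox{}

\step{Step 1: The cutoff problem.} Let $\eta>0$. We claim that
\[
\|\Q^\eta_\tau(f,g)\|_\X\lesssim\eta^{-2s}\|f\|_\X\|g\|_\X .
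\]
By density it suffices to take $f,g\in C_c^\infty$. Then $\Q^\eta_\tau(f,g)\in C_c^\infty$, and we may use \eqref{energy}. The undifferentiated term is bounded by \eqref{UC} with $(k,l,i)=(6m,m,0)$. Among the Leibniz terms of order five, those with $|\beta|\le1$ are bounded by \eqref{UC} with $(k,l,i)=(m,m,2)$, and the others by \eqref{high}. This proves the claim. Rotations act continuously on $\X$, so Lemma \ref{ode} gives a local solution $f^\eta=\M+g^\eta\ge0$ in $\X$.

\step{Step 2: The uniform estimate.} By \eqref{eI1}, \eqref{eI2} and \eqref{eI34},
\[
\frac d{d\tau}\mathcal E(g^\eta)\le C\mathcal E(g^\eta)\qquad\text{as long as }\mathcal E(g^\eta)\le1,
\]
with $C$ independent of $\eta$. Choose $\varepsilon_0$ so small that $e^{CT_\gamma}\mathcal E(g(0))<1$. Repeated use of Lemma \ref{ode} then extends $f^\eta$ to $[0,T_\gamma]$, with $\|g^\eta\|_\X^2\lesssim\varepsilon_0$.

\step{Step 3: Removing the cutoff.} Take an admissible $k<m$. By Rellich's theorem, $\X\subset H^5_m\cap H^3_{3m}$ embeds compactly in $\Y_k$. Lemma \ref{limit} gives the unique solution $f\ge0$. The bound of Step 2 passes to the limit by weak lower semicontinuity, at every $\tau\in[0,T_\gamma]$. This proves \eqref{stab}.

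\step{Step 4: Scattering.} The map $R_t$ is the rotation through the angle $\arctan t$ generated by $-\mathsf T$. By \eqref{lip} and \eqref{Ginf},
\begin{align*}
\|G(t)-G_\infty\|_{L^1}&\le\|f(\tau)-f(T_\gamma)\|_{L^1}+\Big(\frac\pi2-\arctan t\Big)\|\mathsf Tf(T_\gamma)\|_{L^1}\\
&\lesssim(T_\gamma-\tau)+\lr t^{-1}\|f(T_\gamma)\|_{1,2m}.
\end{align*}
Since $T_\gamma-\tau\lesssim\lr t^{-2-\gamma}$, this proves \eqref{scat}.
\end{proof}

\section{Proof of Theorem \ref{T1}: propagation of regularity}

In this section $\gamma+2s\le0$, so $\mu=0$ and every $k>\frac72$ is admissible. Let $\vartheta=2s(1+\delta)<1$. For $r\in[\frac14,1]$ and $a\in\R$, set
\[
c_\alpha=\frac{r^{|\alpha|+1}}{(|\alpha|!)^{1+\delta}},\qquad h_\alpha=c_\alpha\|\pa^\alpha h\|_{0,4},\qquad[h]_{r,a}^2=\sum_{\alpha\in\N^6}(1+|\alpha|)^ah_\alpha^2 .
\]
Write $[h]_r=[h]_{r,0}$, and let $\mathcal G_r$ be the corresponding Hilbert space. By \eqref{Gf},
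\[
\|G-\M\|_{AN}=[g]_q,\qquad\|G-\M\|_{MA}=[g]_p .
\]
For $r<r'$, the norm $[h]_{r,a}$ is bounded by $C(r,r',a,a')[h]_{r',a'}$, whatever $a$ and $a'$ are. Cauchy's estimates on unit polydiscs give $|\pa^\alpha\M|\lesssim|\alpha|!\,e^{-|z|^2/4}$, so $[\M]_{r,1}\lesssim1$.

\begin{lemma}\label{bil}
For $r\in[\frac14,1]$ and $0\le\eta<1$,
\[
[\Q^\eta_\tau(g,h)]_{r,-\vartheta}\lesssim[g]_r[h]_{r,\vartheta}.
\]
If $\eta>0$, then also $[\Q^\eta_\tau(g,h)]_r\lesssim\eta^{-2s}[g]_r[h]_r$, and $\Q^\eta_\tau(g,h)$ is continuous in $\tau$ with values in $\mathcal G_r$.
\end{lemma}

\begin{proof}
Put $\tilde h_\alpha=\sum_{|\zeta|\le4}h_{\alpha+\zeta}$. For $0\le j\le4$ and $a\ge0$,
\begin{equation}\label{shift}
c_\alpha\|\pa^\alpha h\|_{j,4}\lesssim(1+|\alpha|)^{j(1+\delta)}\tilde h_\alpha,\qquad\sum_\alpha(1+|\alpha|)^a\tilde h_\alpha^2\lesssim[h]_{r,a}^2 .
\end{equation}
Let $\alpha=\beta+\beta'$. Since $\binom\alpha\beta\le\binom{|\alpha|}{|\beta|}$ and $\binom{|\alpha|}{|\beta|}\ge2^{\min\{|\beta|,|\beta'|\}}$,
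\begin{equation}\label{binom}
\binom\alpha\beta c_\alpha\le\frac1r\binom{|\alpha|}{|\beta|}^{-\delta}c_\beta c_{\beta'}\le4\cdot2^{-\delta\min\{|\beta|,|\beta'|\}}c_\beta c_{\beta'} .
\end{equation}
Let $P_{\beta,\beta'}=c_\beta c_{\beta'}\|\Q^\eta_\tau(\pa^\beta g,\pa^{\beta'}h)\|_{0,4}$. If $|\beta|\le|\beta'|$, use \eqref{US} and \eqref{UL} with $\rho=(1+|\beta'|)^{-1-\delta}$. If $|\beta|>|\beta'|$, use \eqref{U} with $i=0$. In view of \eqref{shift}, these give, respectively,
\[
P_{\beta,\beta'}\lesssim(1+|\beta|)^{4(1+\delta)}\tilde g_\beta\,(1+|\beta'|)^\vartheta\tilde h_{\beta'},\qquad P_{\beta,\beta'}\lesssim g_\beta\,(1+|\beta'|)^{4(1+\delta)}\tilde h_{\beta'} .
\]
The sequence $d_\beta=2^{-\delta|\beta|}(1+|\beta|)^{4(1+\delta)}$ belongs to $\ell^2(\N^6)$. By the Leibniz rule, \eqref{binom} and $|\beta'|\le|\alpha|$,
\[
(1+|\alpha|)^{-\vartheta/2}\,\Q^\eta_\tau(g,h)_\alpha\lesssim\sum_{\beta+\beta'=\alpha}\Big[d_\beta\tilde g_\beta\cdot(1+|\beta'|)^{\vartheta/2}\tilde h_{\beta'}+g_\beta\cdot d_{\beta'}\tilde h_{\beta'}\Big].
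\]
The Cauchy--Schwarz inequality gives $\|d\tilde g\|_{\ell^1}\lesssim[g]_r$ and $\|d\tilde h\|_{\ell^1}\lesssim[h]_r$. Young's convolution inequality on $\N^6$ now proves the first bound.

For $\eta>0$, treat the case $|\beta|\le|\beta'|$ instead by \eqref{UC} with $(k,l,i)=(4,4,2)$. This replaces the factor $(1+|\beta'|)^\vartheta$ by $\eta^{-2s}$ and gives the second bound. Each Leibniz term is continuous in $\tau$ in $H^0_4$, and the majorant does not depend on $\tau$. Continuity in $\mathcal G_r$ follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
\mbox{}

\step{Step 1: A two-sided energy inequality.} Let $r(\tau)$ be either $p$ or $q$, and let $g$ solve \eqref{eqg} with $0\le\eta<1$. Consider a time interval on which $[g]_r\le1$ and $g$ is Lipschitz in some $\mathcal G_{\bar r}$ with $\bar r>r(\tau)$. There the series defining $[g]_r^2$ can be differentiated term by term, and Lemma \ref{bil} gives, almost everywhere,
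\begin{align*}
\Big|\frac12\frac d{d\tau}[g]_r^2-\frac{\dot r}r[g]_{r,1}^2\Big|&\le[\pa_\tau g]_{r,-\vartheta}[g]_{r,\vartheta}\\
&\lesssim\big([f]_r[g]_{r,\vartheta}+[g]_r[\M]_{r,\vartheta}\big)[g]_{r,\vartheta}\lesssim[g]_{r,\vartheta}^2 .
\end{align*}
Because $\vartheta<1$, the left side is at most $\frac1{4T_\gamma}[g]_{r,1}^2+C[g]_r^2$. We have $\dot q/q\le-\frac1{4T_\gamma}$ and $\dot p/p\ge\frac1{4T_\gamma}$. Therefore, in the two cases,
\begin{equation}\label{two}
\frac d{d\tau}[g]_q^2\le2C[g]_q^2,\qquad\frac d{d\tau}[g]_p^2\ge-2C[g]_p^2 ,
\end{equation}
with $C$ independent of $\eta$.

\step{Step 2: Existence and the upper bound.} Assume $e^{2CT_\gamma}\varepsilon_1<1$ and fix $\eta>0$. Suppose that $f^\eta\ge0$ has been constructed on $[0,\tau_0]$ with
\begin{equation}\label{qb}
[g^\eta(\tau)]_{q(\tau)}^2\le e^{2C\tau}\varepsilon_1 ;
\end{equation}
this is true for $\tau_0=0$. By Lemmas \ref{bil} and \ref{ode}, $f^\eta$ extends as a nonnegative $C^1$ solution in $\mathcal G_{q(\tau_0)}$, for a time that does not depend on $\tau_0$. On the new interval $[g^\eta]_q$ is continuous, and $q(\tau)<q(\tau_0)$ for $\tau>\tau_0$. So the first inequality in \eqref{two} propagates \eqref{qb}. Finitely many steps reach $T_\gamma$.

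Since $q\ge\frac34$, the $f^\eta$ are bounded in $H^5_4$, which embeds compactly in $\Y_k=H^4_k$ for $\frac72<k<4$. Lemma \ref{limit} gives the unique solution $f\ge0$. By weak lower semicontinuity and Fatou's lemma, $g=f-\M$ satisfies \eqref{qb} on $[0,T_\gamma]$. This is the upper bound in \eqref{gev}. The middle inequality holds because $p\le q$.

\step{Step 3: The lower bound and $G_\infty\ne\M$.} Now $g$ is bounded in $\mathcal G_{3/4}$. By Lemma \ref{bil}, applied at a radius between $\frac23$ and $\frac34$, $\pa_\tau g$ is bounded in $\mathcal G_{2/3}$. Hence $g$ is Lipschitz in $\mathcal G_{2/3}$ on the closed interval $[0,T_\gamma]$. As $p\le\frac12$, the second inequality in \eqref{two} applies with $\eta=0$ and gives
\begin{equation}\label{pb}
[g(\tau)]_{p(\tau)}^2\ge e^{-2CT_\gamma}\varepsilon_2>0\qquad\text{for all }\tau\in[0,T_\gamma].
\end{equation}
This completes \eqref{gev}. At $\tau=T_\gamma$ it gives $f(T_\gamma)\ne\M$, so $G_\infty\ne\M$ by \eqref{Ginf}.
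\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}
We have $(F-\mathcal M)(t,x,v)=g(\tau,x-tv,v)$. Under this change of variables, $\pa_x$ and $t\pa_x+\pa_v$ become the ordinary derivatives of $g$. Both this change of variables and \eqref{GF} preserve Lebesgue measure. Part (i) is thus a restatement of Theorem \ref{T1}(i).

In part (ii), $\|(F-\mathcal M)(t)\|_{L^1}=\|g(\tau)\|_{L^1}$. On the compact interval $[0,T_\gamma]$, this function is continuous by \eqref{lip} and nowhere zero by \eqref{pb}. It therefore has a positive minimum. Finally, the inequality $y\ln(y/y')-y+y'\ge(\sqrt y-\sqrt{y'})^2$ and the Cauchy--Schwarz inequality give
\[
\mathcal H[F|\mathcal M]\ge\|\sqrt F-\sqrt{\mathcal M}\|_{L^2}^2\ge\frac{\|F-\mathcal M\|_{L^1}^2}{2\|F\|_{L^1}+2\|\mathcal M\|_{L^1}} .
\]
The denominator is bounded by \eqref{qb} and \eqref{Sob}. Both claims follow for a sufficiently small $c>0$.
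\end{proof}

\section{Appendix}

We prove here the four elementary facts used above. The first contains the regular and singular changes of variables of \cite{ADVW}.

\subsection{Change of variables and the Carleman representation}

\begin{lemma}\label{change}
If $(a_1,a_2)\ne(0,0)$ and $\psi\ge0$, then
\[
\int\psi(a_1u+a_2|u|e)\,du\,de=(a_1^2+a_2^2)^{-3/2}\int\psi(y)\,dy .
\]
\end{lemma}

\begin{proof}
For fixed $|u|$, the vector $a_1u+a_2|u|e$ has length $(a_1^2+a_2^2)^{1/2}|u|$ and a rotation-invariant distribution. The formula follows in polar coordinates.
\end{proof}

\begin{lemma}\label{Carleman}
Formula \eqref{rep} holds with $\lambda=\tan(\theta/2)$ and
\[
\mathfrak b(\lambda)\,d\lambda=2\pi(1+\lambda^2)^{\frac{3+\gamma}2}b(\cos\theta)\sin\theta\,d\theta,\qquad c_\eta=\int_\eta^1\Big[1-(1+\lambda^2)^{-\frac{3+\gamma}2}\Big]\mathfrak b(\lambda)\,d\lambda .
\]
\end{lemma}

\begin{proof}
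Let $\eta>0$, and test the gain term against a function $\psi$. After the usual exchange of pre- and post-collisional velocities, it becomes
\[
\int_{\lambda>\eta}g(v_*)h(v)\psi(v')|v-v_*|^\gamma b(\cos\theta)\sin\theta\,d\theta\,d\varphi\,dv\,dv_*,
\]
where $\varphi$ is the azimuth of $\sigma$. Fix $v_*$ and $\theta$, and put $u=v'-v_*$ and $w=v-v'$. Then
\[
u\perp w,\qquad|w|=\lambda|u|,\qquad|v-v_*|=(1+\lambda^2)^{1/2}|u| .
\]
The measure $dv\,d\varphi$ is invariant under rotations about $v_*$. So, for fixed $|u|$, the orthonormal pair $(u/|u|,w/|w|)$ is uniformly distributed. Comparing radial variables gives $dv\,d\varphi=2\pi(1+\lambda^2)^{3/2}du\,de$.

Replace the variable $v_*$ by $v'=v_*+u$. The gain term is then seen to equal $\int g(v-u)h(v+w)\,d\nu$. The loss term is $h(v)\int g(v-u)(1+\lambda^2)^{-\frac{3+\gamma}2}d\nu$. Subtracting gives \eqref{rep}. The bound on $\mathfrak b$ is $\mathbf{(A1)}$, and $c_0\lesssim\int_0^1\lambda^{1-2s}d\lambda<\infty$. The case $\eta=0$ is the limit, with the small jumps symmetrized as in $\Q_S$.
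\end{proof}

\subsection{Schur's test and interpolation}

\begin{lemma}\label{Schur}
Let $\pi$ be a nonnegative measure on pairs $(u,w)$ with $w\perp u$ and $|w|\le|u|$. Let $\pi_0$ and $\pi_1$ be its images under $(u,w)\mapsto u$ and $(u,w)\mapsto u+w$. For $g,h\ge0$, put $S(v)=\int g(v-u)h(v+w)\,d\pi$.

(i) If $\pi_0,\pi_1\le dy$, then $|S|_2\le|g|_1|h|_2$.

(ii) If $\pi_0,\pi_1\le\kappa_a(y)\,dy$ with $a\ge0$, then
\[
|S|_2\lesssim N_a(g,h):=|\lr v^ag|_1|\lr v^ah|_2+\min\{|g|_\infty|h|_2,\ |g|_2|h|_\infty\}.
\]

(iii) If $d\pi=du\,de$ and $w=\lambda|u|e$ with $\lambda\in(0,1]$ fixed, then $|S|_2\le\lambda^{-3/2}|g|_2|h|_1$.
\end{lemma}

\begin{proof}
If $\pi_0,\pi_1\le K(y)\,dy$, the Cauchy--Schwarz inequality and a translation give
\begin{equation}\label{st}
|S|_2^2\le\sup_v\int g(v-u)\,d\pi\cdot\int h(v)^2\int g(v-u-w)\,d\pi\,dv\le|K*g|_\infty^2|h|_2^2 .
\end{equation}
Taking $K=1$ proves (i).

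For (ii), split $\pi$ at $|u|=1$. On $\{|u|>1\}$, the measure $|u+w|^{-a}\pi$ satisfies the hypothesis of (i), and $|u+w|^a\lesssim\lr{v-u}^a\lr{v+w}^a$. This gives the first term of $N_a$. On $\{|u|\le1\}$, both images are bounded by $K=\kappa_a1_{|y|\le2}$, which is integrable. Then \eqref{st} gives the bound $|g|_\infty|h|_2$. The inequality $S\le|h|_\infty K*g$ and Young's inequality give the bound $|g|_2|h|_\infty$.

For (iii), exchange the roles of $g$ and $h$ in the Cauchy--Schwarz inequality and use Lemma \ref{change} twice:
\[
|S|_2^2\le\sup_v\int h(v+w)\,du\,de\cdot\int h(v)\int g(v-u-w)^2\,du\,de\,dv\le\lambda^{-3}|h|_1^2|g|_2^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{interp}
For $g\in\X$, $\|g\|_\X^2\sim\mathcal E(g)$.
\end{lemma}

\begin{proof}
By density, let $g\in C_c^\infty$. Put $a_j=\|\lr z^{(6-j)m}\nabla^jg\|_{L^2}$ for $0\le j\le5$, and $\Sigma=\sum_ja_j$, so that $\Sigma\sim\|g\|_\X$. For $1\le j\le4$, one integration by parts gives
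\[
a_j^2\lesssim a_{j-1}(a_j+a_{j+1})\le a_{j-1}\Sigma .
\]
By induction, $a_j\lesssim a_0^{1/16}\Sigma^{15/16}$ for $j\le4$. Thus $\Sigma\lesssim a_5+a_0^{1/16}\Sigma^{15/16}$, and Young's inequality gives $\Sigma\lesssim a_0+a_5$. The reverse bound is immediate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000), 327--355.

\bibitem{BGGL} C. Bardos, I. M. Gamba, F. Golse and C. D. Levermore, \emph{Global solutions of the Boltzmann equation over $\R^D$ near global Maxwellians with small mass}, Comm. Math. Phys. 346 (2016), 435--467.

\bibitem{Ch} S. Chaturvedi, \emph{Stability of vacuum for the Boltzmann equation with moderately soft potentials}, Ann. PDE 7 (2021); arXiv:2005.12257.

\bibitem{CL} S. Chaturvedi and J. Luk, \emph{Linear stability of traveling Maxwellians for Landau equation with very soft potentials}, arXiv:2608.18407 (2026).

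\bibitem{He} L.-B. He, \emph{Sharp bounds for Boltzmann and Landau collision operators}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 1253--1341.

\bibitem{HL} L.-B. He and W.-W. Li, \emph{Global stability and scattering theory for non-cutoff Boltzmann equation with soft potentials in the whole space: weak collision regime}, arXiv:2309.01496 (2023).

\bibitem{HST} C. Henderson, S. Snelson and A. Tarfulea, \emph{Local well-posedness of the Boltzmann equation with polynomially decaying initial data}, Kinet. Relat. Models 13 (2020); arXiv:1910.07138.

\bibitem{HW} C. Henderson and W. Wang, \emph{Local well-posedness for the Boltzmann equation with very soft potential and polynomially decaying initial data}, SIAM J. Math. Anal. 54 (2022); arXiv:2106.09062.

\bibitem{IS84} R. Illner and M. Shinbrot, \emph{The Boltzmann equation: global existence for a rare gas in an infinite vacuum}, Comm. Math. Phys. 95 (1984), 217--226.

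\bibitem{IS20} C. Imbert and L. Silvestre, \emph{The weak Harnack inequality for the Boltzmann equation without cut-off}, J. Eur. Math. Soc. 22 (2020), 507--592.

\bibitem{LM} C. D. Levermore, \emph{Global Maxwellians over all space and their relation to conserved quantities of classical kinetic equations}, preprint.

\bibitem{Luk} J. Luk, \emph{Stability of vacuum for the Landau equation with moderately soft potentials}, Ann. PDE 5 (2019); arXiv:1807.07551.

\bibitem{Sil} L. Silvestre, \emph{A new regularization mechanism for the Boltzmann equation without cut-off}, Comm. Math. Phys. 348 (2016), 69--100.

\bibitem{Tao} T. Tao, \emph{A pseudoconformal compactification of the nonlinear Schr\"odinger equation and applications}, arXiv:math/0606254.

\bibitem{Uk} S. Ukai, \emph{Local solutions in Gevrey classes to the nonlinear Boltzmann equation without cutoff}, Japan J. Appl. Math. 1 (1984), 141--156.

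\end{thebibliography}

\end{document}
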